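\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\LARGE Faster classical algorithms for zero-free partition functions\\
of quantum many-body systems with all-to-all interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
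Harrow, Mehraban, and Soleimanifar showed that the \emph{partition function} of a local Hamiltonian on $n$ sites can be approximated in time $n^{O(\log n)}$ whenever its complex zeros stay away from the interval $[0,\beta]$. Polynomial running times have since been obtained when the absolute values of the couplings at each site have a bounded sum, and for particular Gaussian mean-field ensembles. We speed up the algorithm without either restriction, for qubits and fermions and throughout the zero-free region. We prove the following:
\begin{enumerate}
\item[(1)] A randomized algorithm runs in time $n^{O(\log\log n)}$ provided that each connected diagram of the high-temperature expansion is extensive, up to factorial factors. This is a worst-case statement. Its hypothesis holds for all two-body fermionic Hamiltonians that obey a few basis-independent norm bounds. It also holds with high probability for independent square-summable couplings on any hypergraph.
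\item[(2)] The running time is \emph{polynomial} for square-summable couplings with random signs, as long as each pair of sites carries at most a $1/\mathrm{polylog}(n)$ fraction of the interaction strength available to a site. The hypergraph and the magnitudes of the couplings are otherwise arbitrary.
\item[(3)] Together with a known zero-free disk, this gives an unconditional polynomial-time algorithm for the quantum $p$-spin glass at constant high temperature, where the previous algorithm was quasi-polynomial.
\end{enumerate}
Both algorithms use one estimator for the Taylor coefficients of the free energy. It separates the noncommutative part of a diagram from its sum over sites, and it evaluates that sum on a spanning tree.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The equilibrium properties of a quantum system with Hamiltonian $H$ at inverse temperature $\beta$ are encoded in the partition function $Z_\beta(H)=\Tr e^{-\beta H}$. Approximating it is hard in general, but the problem becomes tractable above the first phase transition. Building on Barvinok's method \cite{Bar16}, Harrow, Mehraban, and Soleimanifar \cite{HMS20} proved that if $Z$ has no complex zeros near $[0,\beta]$, then $Z_\beta(H)$ is determined to relative error $\eps$ by the first $K=O(\log(n/\eps))$ Taylor coefficients of $\log Z$ at $\beta=0$. These coefficients are sums over $K$-tuples of local terms, and enumerating the tuples takes time $n^{O(K)}$. They asked when this can be made polynomial.

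Two ways of avoiding the enumeration are well understood. On a bounded-degree graph, there are few connected tuples and they can be listed \cite{PR17,MH21,YYZ22}. If the sum of the \emph{absolute values} of the couplings at each site is bounded, the connected tuples can be sampled \cite{PZC26}. Neither idea applies to spin glasses, or to interacting fermions written in a delocalized basis. There the sum of absolute values can grow as a power of $n$, and the free energy is extensive only because of \emph{cancellations} between tuples. Sampling tuples one at a time does not see these cancellations. Polynomial-time algorithms have recently been found for classical mean-field spin glasses and for the SYK model \cite{HLMM26,Wu26,SZ26}, by arguments built on the structure of those ensembles.

Is there a general way to exploit the cancellations? We show that there is, as long as they take place among tuples that have the same \emph{shape}. In that case the exponent of the running time drops from $\log n$ to $\log\log n$. For a broad class of quantum spin glasses, it drops to a constant.

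\subsection{Our main results}

\subsubsection{An almost polynomial algorithm in the worst case}

We consider $H=\sum_a J_aP_a$, where the $P_a$ are Pauli strings or even Majorana monomials acting on at most $k=O(1)$ sites. We assume no geometry and no bound on the degree.

\begin{definition}\label{def:zero-free}
Fix constants $\beta,\delta>0$. We call $H$ \emph{zero-free} if $Z_{\beta'}(H)\ne0$ for every complex $\beta'$ within distance $\delta$ of $[0,\beta]$.
\end{definition}

The $j$th Taylor coefficient of $\log Z$ is a linear combination of connected \emph{diagrams} with $j$ terms. A diagram specifies how the terms overlap. Its \emph{value} is the product of the couplings, with their signs, summed over all placements of the diagram in the system. We say that $H$ is \emph{termwise extensive} if each of these values is at most $n^{O(1)}(j\log n)^{O(j)}$ in absolute value (see Definition~\ref{def:extensive}). The trivial bound is $n^{O(j)}$.

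\begin{thm}[Informal version of Theorem~\ref{thm:general}]\label{thm:inf-general}
A randomized classical algorithm approximates the partition function of every zero-free, termwise extensive Hamiltonian to relative error $\eps$ in time $(n/\eps)^{O(\log\log(n/\eps))}$.
\end{thm}

Termwise extensivity is an assumption that \cite{HMS20} do not need, and their algorithm is deterministic. The assumption is nevertheless easy to meet.

\begin{prop}[Informal version of Propositions~\ref{prop:random} and~\ref{prop:norms}]\label{prop:inf-examples}
The following are termwise extensive.
\begin{enumerate}
\item[(i)] With high probability, an absolutely summable deterministic Hamiltonian plus independent, centered, square-summable Gaussian or random-sign couplings on any hypergraph.
\item[(ii)] Every two-body XYZ Hamiltonian whose coupling matrices have bounded operator norm.
\item[(iii)] Every two-body fermionic Hamiltonian whose hopping matrix, flattened interaction tensor, and Hartree--Fock map have bounded operator norm.
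\end{enumerate}
\end{prop}

Class (i) includes transverse-field spin glasses, mixtures of short-range and mean-field interactions, and random power-law couplings whose squares are summable. The conditions in (iii) do not depend on the single-particle basis.

\subsubsection{A polynomial-time algorithm for quantum spin glasses}

Now let $J_a=s_ab_a$, where the magnitudes $b_a$ are arbitrary and the signs $s_a$ are independent and uniform. We call the magnitudes \emph{$\theta$-flat} if for all sites $i\neq i'$ and all terms $a$,
\begin{equation}\label{eq:flat}
\sum_{a\ni i}b_a^2\le1,\qquad \sum_{a\ni i,i'}b_a^2\le\theta,\qquad b_a^2\le\theta .
\end{equation}
Here $a\ni i$ means that $P_a$ acts on site $i$. The first condition is the usual normalization of a spin glass, and any other constant can be absorbed into $\beta$ and $\delta$.

\begin{thm}[Informal version of Theorem~\ref{thm:poly}]\label{thm:inf-poly}
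There is a constant $A=A(k)$ with the following property. If $\theta\le\log^{-A}(n/\eps)$, then a randomized algorithm running in time $\poly(n,1/\eps)$ approximates $Z_\beta(H)$ to relative error $\eps$ whenever $H$ is zero-free, except on a small fraction of the sign patterns.
\end{thm}

Fully connected models have $\theta=O(\log n/n)$. The theorem also covers inhomogeneous models, and sparsified models in which each site keeps only polylogarithmically many terms. Combining it with the zero-free disk of Naghdi and Anschuetz \cite{NA26} removes the promise for the quantum $p$-spin glass.

\begin{cor}[Informal version of Corollary~\ref{cor:pspin}]\label{cor:inf-pspin}
Above a constant temperature, the partition function of the quantum $p$-spin glass, and the thermal expectation of any of its terms, can be estimated to inverse-polynomial error in polynomial time.
\end{cor}

The existence of polynomial-time algorithms for thermal expectations of such all-to-all Pauli models was raised in \cite{PZC26,NA26}.

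\subsection{Sketch of our techniques}

\paragraph{Sketch of the proof for Theorem~\ref{thm:inf-general}}
There are only $K^{O(K)}$ diagrams of order at most $K$. Each comes with a weight that records the commutation relations of its terms and does not depend on $n$. What remains is the value of the diagram, which is a tensor network that may have large treewidth. We cut it down to a spanning tree, enforce the cut edges on average using random signs, and use color coding to keep the sites distinct. A tree can be contracted exactly, so the cancellations along it cost nothing.

The main point is the variance. The second moment involves two copies of the tree. If they occupy disjoint sites, they are uncorrelated. If they overlap, the random signs force them to fit together into another connected diagram of the \emph{same} expansion, of twice the order. Termwise extensivity therefore bounds the variance.

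\paragraph{Sketch of the proof for Theorem~\ref{thm:inf-poly}}
We assign a \emph{defect} $L$ to each diagram. Its main contribution is the number of independent cycles. We show that the number of diagrams with defect $L$, and their weights, are at most $C^KK^{CL}$, while their values are suppressed by $\theta^{\Omega(L)}$. Hence we may discard all diagrams with $L$ beyond $O(K/\log K)$, and only $2^{O(K)}$ remain.

The delicate step is the bound on the weights. A generic cumulant bound loses a factorial at each site of high degree, even when $L=0$, and this would ruin the running time. We avoid the loss by observing that a term outside the cyclic core of a diagram can only contribute through even powers. The partition function \emph{of the diagram itself} is then zero-free in a polydisk that is large in those directions, and Cauchy's estimate gives the bound we need.

\subsection{Previous work}

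\subsubsection{Classical statistical physics and combinatorial counting}

Patel and Regts \cite{PR17} made Barvinok's method polynomial on bounded-degree graphs. For mean-field spin glasses, Bencs, Huang, Lee, Liu, and Regts \cite{BHLLR26} proved zero-freeness and obtained quasi-polynomial algorithms. Harbuzova, Lepsveridze, Majid, and Moitra \cite{HLMM26} and Wu \cite{Wu26} truncate the expansion of Aizenman, Lebowitz, and Ruelle \cite{ALR87} to graphs with few branch points and evaluate it by color coding \cite{AYZ95}. These are the closest precedents for Theorem~\ref{thm:inf-poly}, which follows the same strategy. The new issues here are the noncommutative weights, the arbitrary magnitudes, and the fact that $\theta$ may be only polylogarithmically small, so that an unbounded number of cycles must be kept. High-temperature expansions with square-summable random couplings go back to Fr\"ohlich and Zegarli\'nski \cite{FZ87}.

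Enforcing equalities by random signs is the idea behind sketches for database joins and tensor networks \cite{DGGR02,HNGN26}. Their general guarantees involve the product of the Frobenius norms of the tensors, which would be $n^{\Omega(K)}$ here. Our proof of Proposition~\ref{prop:inf-examples}(ii) and (iii) adapts the method of Mingo and Speicher \cite{MS12} for sums indexed by graphs of matrices.

\subsubsection{Quantum many-body systems}

Polynomial-time versions of \cite{HMS20} for bounded degree were given by Mann and Helmuth \cite{MH21} at high temperature, and by Yao, Yin, and Zhang \cite{YYZ22} under zero-freeness. Putterman, Zlokapa, and Cotler \cite{PZC26} treat absolutely summable long-range interactions at high temperature. For those classes, their algorithms are faster than Theorem~\ref{thm:inf-general}.

Zlokapa \cite{Zlo26} proved a zero-free disk for the SYK model, and Naghdi and Anschuetz \cite{NA26} proved one for the quantum $p$-spin glass. Both then use the quasi-polynomial algorithm. Schmidhuber and Zlokapa \cite{SZ26} obtained polynomial-time algorithms for thermal expectations of classical $p$-spin models and of the Gaussian SYK model, the latter at any constant temperature. We therefore claim nothing new about expectation values in the standard SYK model. For the classes in Theorems~\ref{thm:inf-general} and~\ref{thm:inf-poly} taken as a whole, we know of no earlier bound better than $n^{O(\log n)}$.

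\subsection{Discussion and open questions}

\begin{enumerate}
\item Can termwise extensivity be dropped? A Hamiltonian could be zero-free because of huge cancellations between \emph{different} diagrams, and our algorithm does not speed up that case.
\item Can the factor $\log\log n$ be removed from Theorem~\ref{thm:inf-general}? This seems to require summing many diagrams at once.
\item For models with polylogarithmic degree, Theorem~\ref{thm:inf-poly} relies on the promise of zero-freeness. Does every flat model with random signs have a zero-free disk of constant radius with high probability?
\item Can the estimator be extended to the tilted states of \cite{NA26}? This would speed up their sampling algorithm as well.
\end{enumerate}

\section{Preliminaries and notation}

\subsection{Local Hamiltonians}

Each site $i\in[n]$ carries either a qubit, with operators $\sigma_i^\alpha$ for \emph{labels} $\alpha\in\{X,Y,Z\}$, or a Majorana mode $\sigma_i$ with $\sigma_i^2=1$ and a single label. In the fermionic case $n$ is even. For distinct sites $i_1,\dots,i_q$ with $1\le q\le k$, define the \emph{monomial}
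\[
P^{\alpha_1\dots\alpha_q}(i_1,\dots,i_q)=\sigma_{i_1}^{\alpha_1}\cdots\sigma_{i_q}^{\alpha_q}.
\]
For fermions, $q$ is even and the right side is multiplied by $\mathrm{i}^{q/2}$. Monomials are Hermitian and square to the identity.

The Hamiltonian is $H=\sum_aJ_aP_a$, where the \emph{terms} $P_a$ are monomials that are distinct even up to sign, and $J_a\in\mathbb R$. We assume $\sum_a|J_a|\le\poly(n)$. The coupling tensor $J^{\alpha}(i_1,\dots,i_q)$ equals $\pm J_a$ if $P^\alpha(i_1,\dots,i_q)=\pm P_a$. It is zero if there is no such term, or if a site is repeated.

Let $\tr$ be the normalized trace, and write
\[
z(\beta)=\tr e^{-\beta H},\qquad \log z(\beta)=\sum_{j\ge1}f_j\beta^j
\]
near $\beta=0$. It suffices to approximate $\log z(\beta)$ additively. The letter $C$ denotes constants that depend only on $k$ and may change from line to line. Running times count arithmetic operations, and their exponents may depend on $k$, $\beta$, and $\delta$. We assume that $n/\eps$ exceeds a suitable constant, since otherwise we can diagonalize $H$.

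\subsection{Tools from complex analysis}

We need the extrapolation of \cite{Bar16,HMS20} in a form that tolerates errors in the coefficients.

\begin{prop}[Extrapolation from noisy coefficients]\label{prop:extrapolation}
There are $K=\Theta(\log(n/\eps))$ and $\eta=(\eps/n)^{O(1)}$ such that the following holds. If $H$ is zero-free, then from any numbers $\hat f_1,\dots,\hat f_K$ with $|\hat f_j-f_j|\le\eta$ one can compute $\log z(\beta)$ to additive error $\eps$ in time $\poly(K)$.
\end{prop}

\begin{proof}
By \cite[Lemma 2.2.3]{Bar16}, there are $r>1$ and a polynomial $\Phi$, both depending only on $\delta/\beta$, such that $\Phi(0)=0$, $\Phi(1)=1$, and $\beta\Phi(w)$ is within distance $\delta$ of $[0,\beta]$ for $|w|\le r$. The function $G(w)=\log z(\beta\Phi(w))=\sum_{j\geq1}G_jw^j$ is analytic on this disk. Its real part is at most $M=(\beta+\delta)\sum_a|J_a|$. Carath\'eodory's inequality gives $|G_j|\le2Mr^{-j}$, so $\sum_{j\le K}G_j$ is within $\eps/2$ of $G(1)$ for a suitable $K=\Theta(\log(n/\eps))$.

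This partial sum is a linear combination of $f_1,\dots,f_K$. The coefficient of $f_j$ is at most $(\beta\|\Phi\|_1)^j$ in absolute value, where $\|\Phi\|_1$ is the sum of the absolute values of the coefficients of $\Phi$. Replacing $f_j$ by $\hat f_j$ therefore changes the sum by $2^{O(K)}\eta\le\eps/2$.
\end{proof}

From now on $K\ge2$ and $\eta$ are as in this proposition. Note that $C^K=\poly(n/\eps)$ and $K^{CK}=(n/\eps)^{O(\log\log(n/\eps))}$.

\subsection{Graphs with few cycles}

The \emph{cycle rank} of a graph is its number of edges, minus its number of nodes, plus its number of components. It does not increase when passing to a subgraph.

\begin{lem}\label{lem:sparse}
Let $G$ be a simple graph with at most $N$ nodes, none isolated. Suppose it has cycle rank at most $\ell$ and at most $\nu$ nodes of degree one. Then $\sum_x(\deg x-2)_+\le2\ell+\nu$, and there are at most $2^NN^{3\ell+2\nu}$ isomorphisms from $G$ to any given graph.
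\end{lem}

\begin{proof}
The sum $\sum_x(\deg x-2)$ is twice the number of edges minus twice the number of nodes, so it is at most $2\ell$. This gives the first claim. Every component contains a cycle or a node of degree one, so there are at most $\ell+\nu$ components. An isomorphism is determined by the image of one node in each component and by a bijection between incident edges at each node. The second claim follows from $d!\le2d^{(d-2)_+}$.
\end{proof}

\section{The diagram expansion of the free energy}\label{sec:expansion}

This section writes $f_j$ as a weighted sum of diagram values and bounds the weights. The couplings enter only through the values, and the commutation relations only through the weights.

\subsection{Diagrams and their values}

\begin{definition}[Diagrams]\label{def:diagram}
A \emph{diagram} $D$ is a connected simple bipartite graph on \emph{site nodes} $V$ and \emph{term nodes} $E\ne\emptyset$, together with a root in $V$, a linear order of the edges at each node, a label on each edge, and a multiplicity $m_e\ge1$ for each $e\in E$. The ordered and labeled edges at $e$ must define a monomial $P_e$ on the sites $V$, and we require $P_e\neq\pm P_{e'}$ for $e\ne e'$. Isomorphic diagrams are identified.

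The \emph{order} of $D$ is $|D|=\sum_em_e$. We call $D$ \emph{closed} if $\prod_eP_e^{m_e}$ is a multiple of the identity. Equivalently, the labels at each site node, repeated according to multiplicity, multiply to a scalar.
\end{definition}

We write $r_v$ and $q_e$ for the degrees of $v\in V$ and $e\in E$, and $\ell$ for the cycle rank. A diagram of order at most $K$ has at most $kK$ edges. Given $\varphi:V\to[n]$, let $J_e(\varphi)$ be the entry of the coupling tensor with the labels of $e$ and the images of its neighbors. Define
\begin{equation}\label{eq:val}
J(\varphi)=\prod_{e\in E}J_e(\varphi)^{m_e},\qquad
\val(D)=\sum_{\varphi\text{ injective}}J(\varphi).
\end{equation}
Let $c_D$ be the coefficient of $\prod_ex_e^{m_e}$ in $\log\tr\exp(-\sum_ex_eP_e)$, where $\tr$ extracts the coefficient of the identity. The \emph{weight} of $D$ is
\begin{equation}\label{eq:weight}
w_D=\frac{c_D}{|V|\prod_vr_v!\prod_eq_e!}.
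\end{equation}

\begin{lem}[Diagram expansion]\label{lem:expansion}
We have $f_j=\sum_Dw_D\val(D)$, where the sum is over closed diagrams of order $j$.
\end{lem}

\begin{proof}
Expand $\log z$ as a power series in the variables $\beta J_a$. Its monomials are indexed by multisets of terms. The coefficient of a multiset is unchanged if all other variables are set to zero. It vanishes if the supports of the terms are disconnected, because $z$ then factorizes. It also vanishes unless the product of the terms is a scalar, because this is true for $z$ and the property is preserved by unions of multisets.

For each remaining multiset, a choice of root and of edge orders produces a closed diagram $D$ and an injective map $\varphi$. A connected rooted graph with ordered edges has no nontrivial automorphism, so different choices produce different pairs $(D,\varphi)$. The number of choices is the denominator of \eqref{eq:weight}. Relabeling sites injectively preserves products and $\tr$, so for each choice the multiset contributes $c_D\beta^jJ(\varphi)$ to $\log z$.
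\end{proof}

\begin{lem}[Listing diagrams]\label{lem:listing}
There are at most $C^KK^\ell$ diagrams of order at most $K$ and cycle rank $\ell$. They can be listed, together with their weights, in time $C^KK^\ell$.
\end{lem}

\begin{proof}
Run breadth-first search from the root, following the edge orders. For each node in turn, record its degree, its multiplicity if it is a term node, and the labels of its edges. Record also whether each edge leads to its parent, leads to a child, or is one of the $\ell$ non-tree edges. There are at most $C^K$ such records. The diagram is then determined by a pairing of the $2\ell$ ends of non-tree edges, and there are at most $(2\ell)^\ell\le C^KK^\ell$ pairings. To list diagrams without repetition, we generate all codes and keep those that are the code of the diagram they describe.

To compute $c_D$, let $m'$ range over the at most $2^K$ vectors with $0\le m'\le m$. The sum $\Sigma(m')$ of all ordered products of the corresponding multiset is a scalar times a single product of site operators. It satisfies $\Sigma(m')=\sum_{e:m'_e>0}\Sigma(m'-\ind_e)P_e$. This gives the Taylor coefficients $\tau(m')=(-1)^{|m'|}\tr\Sigma(m')/|m'|!$ of $\tr\exp(-\sum_e x_eP_e)$. The coefficients $c(m')$ of its logarithm then follow from
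\[
|m'|\,\tau(m')=\sum_{0\ne m''\le m'}|m''|\,c(m'')\,\tau(m'-m'')
\]
in time $4^K\poly(K)$.
\end{proof}

\subsection{Bounding the weights}

Let $u$ be the number of term nodes of degree one, and let $m_+=\sum_e(m_e-2)_+$. The \emph{defect} of $D$ is
\begin{equation}\label{eq:defect}
L=\ell+u+m_+ .
\end{equation}
If $|D|\le K$, then $L\le(k+2)K$.

\begin{lem}[Weight bound]\label{lem:weights}
Every diagram of order at most $K$ and defect $L$ satisfies $|w_D|\le C^KK^{CL}$.
\end{lem}

\begin{proof}
Repeatedly delete any term node that has a site shared with no other remaining term node. Call what remains the \emph{core}, and let $d_v$ be the number of core term nodes adjacent to $v$. In the subgraph spanned by the core, every site node has degree at least two. Lemma~\ref{lem:sparse} thus gives
\begin{equation}\label{eq:core}
\sum_v(d_v-2)_+\le2L.
\end{equation}
If the product of a set of the $P_e$ is a scalar, then the set covers each of its sites at least twice, so none of its members can be the first to be deleted. Hence $\tau(m')=0$ unless $m'_e$ is even for every $e$ outside the core. Counting orderings also gives $|\tau(m')|\le1/\prod_em'_e!$.

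Let $\kappa=4^{-k}/5$, and consider the polydisk $|x_e|\le\rho_e$ with
\[
\rho_e=\kappa\prod_{v\sim e}d_v^{-1}\quad\text{in the core},\qquad
\rho_e=\kappa\prod_{v\sim e}r_v^{-1/2}\quad\text{outside the core}.
\]
We show that $\tr\exp(-\sum_ex_eP_e)$ has no zeros there, by the site-removal argument for polymer systems \cite{GK71,HMS20}.

\paragraph{Polymer weights:}
For a connected set $\gamma$ of term nodes, let $W(\gamma)$ be the sum of $\tau(m')x^{m'}$ over all $m'$ with support exactly $\gamma$. Then $|W(\gamma)|\le\prod_{e\in\gamma}p_e$, where $p_e=e^{\rho_e}-1\le2\rho_e$ in the core and $p_e=\cosh\rho_e-1\le\rho_e^2$ outside it. By the choice of radii, $\sum_{e\sim v}p_e\le3\kappa$ for each $v$.

Let $Q_h$ be the maximum over $v$ of the sum of $\prod_{e\in\gamma}2^kp_e$, taken over the empty set and all connected sets of size at most $h$ that touch $v$. Such a set consists of its term nodes at $v$, together with at most one smaller connected set attached at each of their sites. Therefore
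\[
Q_h\le\max_v\prod_{e\sim v}\big(1+2^kp_eQ_{h-1}^k\big)\le\exp\big(3\kappa2^kQ_{h-1}^k\big).
\]
Since $Q_0=1$ and $e^{3/5}<2$, we get $Q_h\le2$ for all $h$. Writing $\supp\gamma$ for the set of sites of $\gamma$, we conclude that
\begin{equation}\label{eq:polymer}
\sum_{\gamma:\,v\in\supp\gamma}|W(\gamma)|\,2^{|\supp\gamma|}\le1 .
\end{equation}

\paragraph{Removing a site:}
For $U\subseteq V$, let $z_U$ be the normalized partition function of the term nodes whose sites all lie in $U$. Terms on disjoint sites commute and their traces factorize. So for $v\in U$,
\[
z_U=z_{U\setminus v}+\sum_{\gamma:\,v\in\supp\gamma\subseteq U}W(\gamma)\,z_{U\setminus\supp\gamma}.
\]
We claim that $|z_U/z_{U\setminus v}-1|\le1/2$. If this holds for smaller sets, then $|z_{U\setminus\supp\gamma}/z_{U\setminus v}|\le2^{|\supp\gamma|-1}$, and the claim for $U$ follows from \eqref{eq:polymer}. Thus $\log z_V$ is analytic on the polydisk and $|\log z_V|\le|V|$.

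\paragraph{Cauchy's estimate:}
Since $\kappa K^{-k}\le\rho_e\le1$, we obtain
\[
|c_D|\le|V|\prod_e\rho_e^{-m_e}
\le|V|\,(K^k/\kappa)^{m_+}\prod_e\rho_e^{-2}
\le|V|\,C^KK^{kL}\prod_vd_v^{2d_v}\prod_vr_v^{r_v}.
\]
We have $d_v^{2d_v}\le16K^{6(d_v-2)_+}$, so the first product over $v$ is at most $C^KK^{12L}$ by \eqref{eq:core}. The second is at most $e^{kK}\prod_vr_v!$. These factorials cancel against the denominator of \eqref{eq:weight}.
\end{proof}

\section{Algorithm for estimating the partition function}\label{sec:algorithm}

We can now state the worst-case result precisely.

\begin{definition}[Termwise extensivity]\label{def:extensive}
A family of Hamiltonians is \emph{termwise extensive} if there is a constant $c$ such that $|\val(D)|\le n^c(j\log n)^{cj}$ for every closed diagram $D$, where $j=|D|$.
\end{definition}

\begin{thm}[Almost polynomial extrapolation]\label{thm:general}
Suppose that $H$ is zero-free, and that we are given $B\ge1$ such that $|\val(D)|\le B$ for all closed diagrams of order at most $2K$. Then a randomized algorithm computes $\log Z_\beta(H)$ to additive error $\eps$, with probability at least $1-\zeta$, in time $\poly(n,1/\eps,1/\zeta)\,K^{CK}B$.

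For a termwise extensive family, the time is $(n/\eps)^{O(\log\log(n/\eps))}\poly(1/\zeta)$.
\end{thm}

We first construct an estimator for a single diagram and then bound its variance.

\subsection{An unbiased estimator for the value of a diagram}

Fix a closed diagram $D$ of order at most $K$, and take its breadth-first spanning tree. Let $(e_t,v_t)$, for $t=1,\dots,\ell$, be the non-tree edges. Detach each of them from $v_t$ and attach it to a new site node $v_t^*$. The result is a tree $\mathcal T$ with site nodes $V\cup V^*$.

For $\psi:V\cup V^*\to[n]$, define $J(\psi)$ on $\mathcal T$ as in \eqref{eq:val}. Call $\psi$ \emph{admissible} if it is injective on $V$. Call it \emph{consistent} if, in addition, $\psi(v_t^*)=\psi(v_t)$ for all $t$. Then $\val(D)$ is the sum of $J(\psi)$ over consistent $\psi$.

For each site $i\in[n]$, draw a uniform color $h(i)\in\{1,\dots,|V|\}$ and uniform signs $\xi_1(i),\dots,\xi_\ell(i)$, all independently. Set
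\begin{equation}\label{eq:estimator}
\chi(\psi)=\frac{|V|^{|V|}}{|V|!}\,\ind\big[h\circ\psi\text{ is injective on }V\big]\prod_{t=1}^\ell\xi_t(\psi(v_t))\,\xi_t(\psi(v_t^*)),
\qquad
Y_D=\sum_\psi\chi(\psi)J(\psi).
\end{equation}

\begin{lem}\label{lem:estimator}
We have $\E Y_D=\val(D)$. The function $\chi$ vanishes unless $\psi$ is admissible, and $|\chi|\le e^{kK}$. A sample of $Y_D$ can be computed in time $C^Kn^k$.
\end{lem}

\begin{proof}
The mean of $\chi(\psi)$ is one if $\psi$ is consistent and zero otherwise. The support and size of $\chi$ are clear from \eqref{eq:estimator}. By inclusion--exclusion,
\[
\ind\big[h\circ\psi\text{ is injective on }V\big]=\sum_{S\subseteq\{1,\dots,|V|\}}(-1)^{|V|-|S|}\prod_{v\in V}\ind\big[h(\psi(v))\in S\big].
\]
For each of the $2^{|V|}$ sets $S$, the summand in $Y_D$ is a product of one factor for each node of $\mathcal T$. We sum it from the leaves to the root, using $O(n^k)$ operations per node.
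\end{proof}

\subsection{The variance is a sum of diagrams}

\begin{lem}\label{lem:variance}
With $B$ as in Theorem~\ref{thm:general}, $\Var Y_D\le K^{CK}B$.
\end{lem}

\begin{proof}
We have
\[
\Var Y_D=\sum_{\psi,\psi'}\Cov\big(\chi(\psi),\chi(\psi')\big)J(\psi)J(\psi').
\]
A pair $(\psi,\psi')$ induces a partition $\pi$ of the site nodes of two copies of $\mathcal T$, in which two nodes share a block when they have the same image. There are at most $K^{CK}$ partitions. The covariance depends only on $\pi$, and its absolute value is at most $2e^{2kK}$.

Fix $\pi$ with nonzero covariance, and consider the sum of $J(\psi)J(\psi')$ over the pairs that induce it. The sum is zero if some term node has two neighbors in one block. Otherwise, identify the site nodes in each block. Then merge the term nodes whose monomials now agree up to sign, adding their multiplicities. Call the result $D_\pi$, with any root and any edge orders. It has order at most $2K$, and the sum equals $\pm\val(D_\pi)$. It remains to check that $D_\pi$ is connected and closed.

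If the images of $\psi$ and $\psi'$ were disjoint, then $\chi(\psi)$ and $\chi(\psi')$ would be independent. So the two trees share a site, and $D_\pi$ is connected.

Since the covariance is nonzero, at least one of $\E[\chi(\psi)\chi(\psi')]$ and $\E\chi(\psi)\,\E\chi(\psi')$ is nonzero. In either case, averaging over $\xi_t$ shows that the four sites
\begin{equation}\label{eq:four}
\psi(v_t),\quad\psi(v_t^*),\quad\psi'(v_t),\quad\psi'(v_t^*)
\end{equation}
are equal in pairs, for every $t$. Let $\alpha_t$ be the label of the edge $(e_t,v_t)$. Because $D$ is closed, the product of the monomials in the first copy would be a scalar if each $v_t^*$ were placed at $\psi(v_t)$. Up to a phase, this product is therefore
\[
\prod_t\big(\sigma^{\alpha_t}_{\psi(v_t)}\sigma^{\alpha_t}_{\psi(v_t^*)}\big)^{m_{e_t}} .
\]
The same holds for the second copy. The pairing of the sites in \eqref{eq:four} makes the product over both copies a scalar. Hence $D_\pi$ is closed and $|\val(D_\pi)|\le B$.
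\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
List all closed diagrams of order at most $K$. For each one, let $\bar Y_D$ be the mean of $R$ independent samples of $Y_D$, and set $\hat f_j=\sum_{|D|=j}w_D\bar Y_D$. By Lemmas~\ref{lem:expansion} and~\ref{lem:estimator}, this is an unbiased estimate of $f_j$. By Lemmas~\ref{lem:listing} and~\ref{lem:weights}, both the number of diagrams and $\sum_D|w_D|$ are at most $K^{CK}$. Lemma~\ref{lem:variance} then gives $\Var\hat f_j\le K^{CK}B/R$.

Take $R=\lceil K^{CK+1}B/(\eta^2\zeta)\rceil$. By Chebyshev's inequality and a union bound, all $K$ estimates are within $\eta$ of their targets with probability at least $1-\zeta$. Proposition~\ref{prop:extrapolation} completes the algorithm. For a termwise extensive family we may take $B=n^cK^{O(K)}$, since $\log n=O(K)$.
\end{proof}

\section{Hamiltonians with extensive diagrams}\label{sec:examples}

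In this section, we verify termwise extensivity in the cases listed in Proposition~\ref{prop:inf-examples}. Throughout, $1\le g\le\log^{O(1)}n$.

\subsection{Independent couplings}

We begin with a summation bound that is used again in Section~\ref{sec:poly}. Take two copies of $\mathcal T$. Order their term nodes by listing the first copy and then the second, each in breadth-first order.

\begin{lem}[Summing over two trees]\label{lem:summation}
Fix disjoint pairs of term nodes in the two copies of $\mathcal T$. Call a term node \emph{free} unless it is the later member of a pair, and give each free node $e$ a function $F_e\ge0$ on the terms of $H$. Consider the maps $(\psi,\psi')$ that send each term node $e$ to some term $a_e$, with $a_e=a_{e'}$ for every pair $\{e,e'\}$. The sum of $\prod_{e\text{ free}}F_e(a_e)$ over these maps is at most
\[
n^2(k!)^{2|E|}\prod_{e\text{ free}}\ \max_i\sum_{a\ni i}F_e(a).
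\]
\end{lem}

\begin{proof}
Process the term nodes in reverse order, each time summing over the images of the node's children. At that point, the image $i$ of its parent is fixed, and so is the term of any earlier partner. A given term arises from at most $k!$ assignments of the children. A free node thus contributes at most $k!\sum_{a\ni i}F_e(a)$, and any other node contributes at most $k!$. Each root contributes $n$.
\end{proof}

\begin{prop}\label{prop:random}
Suppose that the couplings $J_a$ are independent and that
\begin{equation}\label{eq:moments}
\sum_{a\ni i}\big|\E J_a^r\big|\le(gr)^r\qquad\text{for all sites $i$ and integers $r\ge1$}.
\end{equation}
Then with probability at least $1-1/n$, $H$ is termwise extensive and $\sum_a|J_a|\le\poly(n)$.
\end{prop}

Up to a constant factor in $g$, condition \eqref{eq:moments} holds for $J_a=\mu_a+b_aG_a$ if $\sum_{a\ni i}|\mu_a|\le g$, $\sum_{a\ni i}b_a^2\le g^2$, and the $G_a$ are standard Gaussians or uniform signs. It also holds for diluted models with bounded couplings and expected degree at most $g$ at each site.

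\begin{proof}
Let $|D|=j$, and expand $\E\val(D)^2$ as a sum over pairs of consistent maps. Within each copy, different term nodes go to different terms. Group the pairs of maps according to which nodes of the first copy share a term with which nodes of the second. There are at most $(j+1)^j$ such patterns.

For a fixed pattern, the absolute value of the expectation is a product of factors $|\E J_a^r|$, where the exponents $r$ are fixed and sum to $2j$. Lemma~\ref{lem:summation} and \eqref{eq:moments} give
\[
\E\val(D)^2\le(j+1)^j\,n^2(k!)^{2j}(2gj)^{2j}.
\]
There are at most $(Cj)^{Cj}$ diagrams of order $j$. By Markov's inequality and a union bound over all orders, $|\val(D)|\le n^2(Cgj)^{Cj}$ for every $D$, except with probability $n^{-2}$. The bound on $\sum_a|J_a|$ follows from $\sum_a\E J_a^2\le4g^2n$ and Markov's inequality.
\end{proof}

\subsection{Operator norm conditions}

A \emph{flattening} of a tensor is a matrix obtained by splitting its indices into two nonempty groups. In this subsection, $\|\cdot\|$ is the operator norm.

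\begin{prop}\label{prop:norms}
In each of the following cases, every closed diagram of order $j$ satisfies $|\val(D)|\le(kj)!\,ng^j$. In particular, $H$ is termwise extensive.
\begin{enumerate}
\item[(a)] $H=\sum_{\alpha}\sum_{i<i'}J^\alpha_{ii'}\sigma_i^\alpha\sigma_{i'}^\alpha$, and the three symmetric matrices $J^\alpha$ satisfy $\|J^\alpha\|\le g$.
\item[(b)] $H$ consists of quadratic and quartic Majorana terms. All flattenings of its two coupling tensors have norm at most $g$. Moreover, the quartic tensor $T$ satisfies
\[
\|T(M)\|\le g\|M\|\quad\text{for every real matrix $M$, where}\quad T(M)_{i_1i_2}=\sum_{i_3,i_4}T_{i_1i_2i_3i_4}M_{i_3i_4}.
\]
\end{enumerate}
\end{prop}

The map $M\mapsto T(M)$ sends a covariance matrix to its Hartree--Fock Hamiltonian, up to normalization. The conditions in (b) are invariant under orthogonal changes of the Majorana basis. By the Schur test, they hold if the couplings are absolutely summable in \emph{some} basis. The conditions on $T$ also hold if its $n^2\times n^2$ flattening has norm at most $g/\sqrt n$, which can be checked in polynomial time.

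\begin{proof}
By M\"obius inversion on the partitions of $V$, $\val(D)$ is a linear combination of unrestricted sums over quotients of $D$. The absolute values of the coefficients add up to $|V|!\le(kj)!$. It therefore suffices to bound each unrestricted sum by $ng^j$.

Replace each term node by $m_e$ copies. The sum becomes a connected tensor network on a multigraph. Its $j$ term nodes carry coupling tensors. Its site nodes carry copy tensors, which equal one when all indices agree and zero otherwise. Define the \emph{size} of a node as the largest norm of a flattening of its tensor. Term nodes have size at most $g$. A copy tensor whose nonzero entries are rescaled by a vector $y$ has size $\|y\|_\infty$.

The network has no bridge. In case (b), closedness makes every degree even. In case (a), suppose an edge is a bridge, and consider the side that does not contain its term node. Multiply the labels at all site nodes on that side. Closedness makes the product a scalar. But each term node on that side contributes the same label twice, so the product is the label of the bridge, up to a phase. This is a contradiction. Consequently, every node of a block (a maximal subgraph without a cut node) has at least two edges in that block.

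Consider a network that consists of a single block, and cut one edge open to obtain an $n\times n$ matrix $M$. By \cite{LEC67}, the nodes can be ordered so that the two ends of this edge come first and last, and every other node has both an earlier and a later neighbor. In this order, $M$ is a product of flattenings tensored with identities. So $\|M\|$ is at most the product of the sizes.

If there is more than one block, take a block that contains exactly one cut node $o$. We absorb it into $o$, using the bound just proved.
\begin{itemize}
\item If $o$ is a site node, summing over the block rescales its tensor by a vector $y$. Put a plain copy tensor on the edges of $o$ in the block and cut one of those edges open. Then $y$ is the diagonal of the resulting matrix. So $\|y\|_\infty$ is at most the product of the sizes of the other nodes in the block.
\item If $o$ is a term node, it must have degree four, with two edges in the block. Put the identity on those two edges and cut one open. This shows that the block is a matrix $M$ whose norm obeys the same bound. By antisymmetry, the tensor at $o$ becomes $\pm T(M)$, which has size at most $g\|M\|$.
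\end{itemize}
In both cases the product of the size bounds over all nodes does not increase, so it stays at most $g^j$. When one block remains, the value of the network is the trace of an $n\times n$ matrix of norm at most $g^j$.
\end{proof}

\section{A polynomial-time algorithm for quantum spin glasses}\label{sec:poly}

We now turn to couplings $J_a=s_ab_a$ with fixed magnitudes $b_a\ge0$ and independent uniform signs $s_a$.

\begin{thm}[Polynomial-time extrapolation]\label{thm:poly}
There is a constant $A=A(k)$ such that the following holds for all fixed $\beta,\delta>0$. Suppose that the magnitudes satisfy \eqref{eq:flat} with $\theta\le\log^{-A}(n/\eps)$. There is a randomized algorithm that runs in time $\poly(n,1/\eps,1/\zeta)$ and outputs a number $\hat F$ such that
\[
\Pr\big[H\text{ is zero-free and }|\hat F-\log Z_\beta(H)|>\eps\big]\le\zeta .
\]
The probability is over the signs and the randomness of the algorithm.
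\end{thm}

The algorithm is that of Section~\ref{sec:algorithm}, restricted to diagrams of small defect. Its analysis needs a second-moment bound that loses no factor $K^{K}$.

\subsection{Diagrams with a large defect are negligible}

\begin{lem}\label{lem:second}
Let $D$ be a closed diagram of order at most $K$ and defect $L$. Under \eqref{eq:flat} with $\theta\le1$,
\begin{align}
\sum_{\psi,\psi'\text{ admissible}}\big|\E_s\,J(\psi)J(\psi')\big|&\le n^2C^KK^{CL},\label{eq:adm}\\
\sum_{\psi,\psi'\text{ consistent}}\big|\E_s\,J(\psi)J(\psi')\big|&\le n^2C^KK^{CL}\theta^{L/k}.\label{eq:con}
\end{align}
\end{lem}

\begin{proof}
Call a term node \emph{odd} or \emph{even} according to its multiplicity. The expectation vanishes unless every term node is sent to a term of $H$, and each term receives an even number of odd nodes from the two copies together. In that case we can choose a perfect matching of the odd nodes in which partners are sent to the same term.

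\paragraph{Counting the matchings:}
Let $X$ be the set of term nodes adjacent to $V^*$, so that $\ell/k\le|X|\le\ell$. Call a matched pair \emph{exceptional} if it contains a node of $X$ in either copy. There are at most $2\ell$ exceptional pairs, and they can be chosen in at most $(2K+1)^{2\ell}$ ways. Fix such a choice.

An admissible map sends different term nodes outside $X$ to different terms. Hence every remaining pair joins the first copy to the second. Let $G$ and $G'$ be the subgraphs of $D$ spanned by the remaining odd term nodes of the two copies. The matching, together with the map $\psi'^{-1}\circ\psi$ on site nodes, is an isomorphism from $G$ to $G'$.

Since $D$ is closed, no site node is adjacent to exactly one odd term node. We obtain $G$ from the subgraph spanned by all odd term nodes by deleting at most $4\ell$ of them. So $G$ has at most $u+4k\ell$ nodes of degree one, and its cycle rank is at most $\ell$. Lemma~\ref{lem:sparse} bounds the number of isomorphisms by $C^KK^{CL}$. Altogether, at most $C^KK^{CL}$ matchings can occur.

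\paragraph{Summing for a fixed matching:}
We have $b_a\le\sqrt\theta\le1$. An even node sent to $a$ contributes at most $b_a^2$, and so does a matched pair of odd nodes. Each unit of multiplicity beyond two contributes a further factor of at most $\sqrt\theta$, for a total of $\theta^{m_+}$ over both copies. Lemma~\ref{lem:summation} with $F_e(a)=b_a^2$ now bounds the sum for this matching by $n^2(k!)^{2K}\theta^{m_+}$. This proves \eqref{eq:adm}.

\paragraph{Consistent maps:}
A consistent map sends all term nodes to different terms. So every matched pair joins the two copies, and every node of the first copy is free. Repeat the summation of Lemma~\ref{lem:summation}, now keeping the constraints $\psi(v_t^*)=\psi(v_t)$ in the first copy.

In breadth-first search, $v_t$ is discovered before $e_t$ is processed. A node of $X$ therefore has at least two distinct sites already fixed when we sum over its children. By the second condition in \eqref{eq:flat}, it contributes at most $k!\,\theta$. A term node of degree one is not in $X$ and contributes at most $\theta$, by the third condition. We gain a total factor of $\theta^{|X|+u+m_+}\le\theta^{L/k}$, which proves \eqref{eq:con}.
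\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:poly}}]
Let $\|\cdot\|_2$ be the $L^2$ norm over the signs and the randomness of the algorithm. Lemmas~\ref{lem:listing}, \ref{lem:weights}, \ref{lem:estimator}, and~\ref{lem:second} give a constant $C_1\ge1$, depending only on $k$, with the following property. For closed diagrams of order at most $K$ and defect $L$,
\[
\sum_D|w_D|\le C_1^KK^{C_1L},\qquad
\|Y_D\|_2\le nC_1^KK^{C_1L},\qquad
\|\val(D)\|_2\le nC_1^KK^{C_1L}\theta^{L/2k}.
\]
Set $A=4k(2C_1+1)$. Since $K\le\log^2(n/\eps)$, the hypothesis gives $\theta^{1/2k}\le K^{-2C_1-1}$.

Let $\Delta=\frac12\eta\sqrt{\zeta/K}$, and let $L_*$ be the least nonnegative integer such that $K^{L_*}\ge nC_1^{2K}/\Delta$. Then $K^{L_*}=\poly(n,1/\eps,1/\zeta)$. The algorithm sets $\hat f_j=\sum_Dw_D\bar Y_D$, where the sum is over closed diagrams of order $j$ and defect at most $L_*$, and $\bar Y_D$ is again the mean of $R$ samples.

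The discarded diagrams contribute an error whose $L^2$ norm is at most
\[
nC_1^{2K}\sum_{L>L_*}K^{2C_1L}\theta^{L/2k}\le nC_1^{2K}\sum_{L>L_*}K^{-L}\le nC_1^{2K}K^{-L_*}\le\Delta .
\]
For fixed signs, $Y_D$ is unbiased, so $\|\bar Y_D-\val(D)\|_2\le\|Y_D\|_2/\sqrt R$. The sampling error therefore has $L^2$ norm at most
\[
nC_1^{2K}R^{-1/2}\sum_{L\le L_*}K^{2C_1L},
\]
which is at most $\Delta$ for some $R=\poly(n,1/\eps,1/\zeta)$. Hence $\Pr[|\hat f_j-f_j|>\eta]\le4\Delta^2/\eta^2=\zeta/K$ for each $j$. Proposition~\ref{prop:extrapolation} and a union bound give the stated accuracy.

Finally, the retained diagrams have cycle rank at most $L_*$. By Lemma~\ref{lem:listing}, they can be listed in time $C^KK^{L_*}$, and by Lemma~\ref{lem:estimator}, each sample takes time $C^Kn^k$. The total running time is polynomial.
\end{proof}

\subsection{An algorithm for the quantum \texorpdfstring{$p$}{p}-spin glass}

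Fix $p\ge3$. The quantum $p$-spin glass is the Hamiltonian
\[
H=\Big(3^p\tbinom{n-1}{p-1}\Big)^{-1/2}\sum_aG_aP_a,
\]
where the sum is over all Pauli strings of weight $p$ and the $G_a$ are independent standard Gaussians. Naghdi and Anschuetz \cite[Theorem 3.11]{NA26} prove that there is a constant $\beta_p>0$ such that, with probability $1-o(1)$, its partition function has no zeros in the complex disk $|\beta|\le\beta_p$.

\begin{cor}\label{cor:pspin}
Fix $0<\beta<\beta_p$ and $c>0$. There is a polynomial-time randomized algorithm that, with probability $1-o(1)$, estimates both $\log Z_\beta(H)$ and $\langle P_a\rangle=\Tr[P_ae^{-\beta H}]/Z_\beta(H)$ to additive error $n^{-c}$. Here $P_a$ is any Pauli string of weight $p$ chosen in advance.
\end{cor}

\begin{proof}
Each site lies in $3^p\binom{n-1}{p-1}$ terms, and each pair of sites lies in an $O(1/n)$ fraction of that number. With probability $1-o(1)$, we have $\sum_{a\ni i}J_a^2\le2$ for all $i$ and $G_a^2=O(\log n)$ for all $a$. On this event, the magnitudes of $H/\sqrt2$ satisfy \eqref{eq:flat} with $\theta=O(\log n/n)$. Conditioned on the magnitudes, the signs are independent and uniform. Also, $H$ is zero-free with $\delta=\beta_p-\beta$ with probability $1-o(1)$. Theorem~\ref{thm:poly} with $\zeta=1/n$ thus estimates $\log Z_\beta(H)$ to any inverse-polynomial error.

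Now let $\lambda=n^{-c-p}$. Passing from $H$ to $H+\lambda P_a$ shifts one standard Gaussian by $O(\lambda n^{(p-1)/2})=o(1)$. This changes the law of the Hamiltonian by $o(1)$ in total variation, so the same algorithm also estimates $\log Z_\beta(H+\lambda P_a)$. As a function of $\lambda$, this quantity has derivative $-\beta\langle P_a\rangle$ at zero, and its second derivative lies in $[0,\beta^2]$. Therefore
\[
\left|\frac{\log Z_\beta(H)-\log Z_\beta(H+\lambda P_a)}{\beta\lambda}-\langle P_a\rangle\right|\le\frac{\beta\lambda}{2}.
\]
It suffices to estimate both logarithms to error $\beta\lambda n^{-c}/4$.
\end{proof}

\begin{thebibliography}{HLMM26}

\bibitem[ALR87]{ALR87}
M.~Aizenman, J.~L. Lebowitz, and D.~Ruelle.
Some rigorous results on the Sherrington--Kirkpatrick spin glass model.
\emph{Communications in Mathematical Physics}, 112:3--20, 1987.

\bibitem[AYZ95]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
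Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem[Bar16]{Bar16}
A.~Barvinok.
\emph{Combinatorics and Complexity of Partition Functions}.
Springer, 2016.

\bibitem[BHL$^+$26]{BHLLR26}
F.~Bencs, B.~Huang, D.~Z. Lee, K.~Liu, and G.~Regts.
On zeros and algorithms for disordered systems: mean-field spin glasses.
In \emph{STOC}, 2026.

\bibitem[DGGR02]{DGGR02}
A.~Dobra, M.~Garofalakis, J.~Gehrke, and R.~Rastogi.
Processing complex aggregate queries over data streams.
In \emph{SIGMOD}, 2002.

\bibitem[FZ87]{FZ87}
J.~Fr\"ohlich and B.~Zegarli\'nski.
The high-temperature phase of long-range spin glasses.
\emph{Communications in Mathematical Physics}, 110:121--155, 1987.

\bibitem[GK71]{GK71}
C.~Gruber and H.~Kunz.
General properties of polymer systems.
\emph{Communications in Mathematical Physics}, 22:133--161, 1971.

\bibitem[HLMM26]{HLMM26}
A.~Harbuzova, S.~Lepsveridze, M.~Majid, and A.~Moitra.
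Color coding for the Sherrington--Kirkpatrick model.
arXiv:2610.10443, 2026.

\bibitem[HMS20]{HMS20}
A.~Harrow, S.~Mehraban, and M.~Soleimanifar.
Classical algorithms, correlation decay, and complex zeros of partition functions of quantum many-body systems.
In \emph{STOC}, 2020. arXiv:1910.09071.

\bibitem[HNGN26]{HNGN26}
M.~Heddes, I.~Nunes, T.~Givargis, and A.~Nicolau.
Approximating tensor network contraction with sketches.
arXiv:2603.07387, 2026.

\bibitem[LEC67]{LEC67}
A.~Lempel, S.~Even, and I.~Cederbaum.
An algorithm for planarity testing of graphs.
In \emph{Theory of Graphs}, pages 215--232. Gordon and Breach, 1967.

\bibitem[MH21]{MH21}
R.~L. Mann and T.~Helmuth.
Efficient algorithms for approximating quantum partition functions.
\emph{Journal of Mathematical Physics}, 62:022201, 2021.

\bibitem[MS12]{MS12}
J.~A. Mingo and R.~Speicher.
Sharp bounds for sums associated to graphs of matrices.
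\emph{Journal of Functional Analysis}, 262(5):2272--2288, 2012.

\bibitem[NA26]{NA26}
S.~Naghdi and E.~R. Anschuetz.
An (almost) efficient classical algorithm for sampling from typical Gibbs states.
arXiv:2609.40250, 2026.

\bibitem[PR17]{PR17}
V.~Patel and G.~Regts.
Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials.
\emph{SIAM Journal on Computing}, 46(6):1893--1919, 2017.

\bibitem[PZC26]{PZC26}
H.~Putterman, A.~Zlokapa, and J.~Cotler.
When quantum thermal states look classical.
arXiv:2607.28536, 2026.

\bibitem[SZ26]{SZ26}
A.~Schmidhuber and A.~Zlokapa.
Polynomial-time classical algorithms for mean-field models up to the glass transition.
arXiv:2610.06807, 2026.

\bibitem[Wu26]{Wu26}
Q.~Wu.
Approximate counting for mixed $p$-spin glasses in weak external fields via cluster expansion.
arXiv:2610.37630, 2026.

\bibitem[YYZ22]{YYZ22}
P.~Yao, Y.~Yin, and X.~Zhang.
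Polynomial-time approximation of zero-free partition functions.
In \emph{ICALP}, 2022.

\bibitem[Zlo26]{Zlo26}
A.~Zlokapa.
A rigorous quasipolynomial-time classical algorithm for SYK thermal expectations.
arXiv:2604.21089, 2026.

\end{thebibliography}

\end{document}
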